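\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{booktabs,enumerate,cite}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}
\usepackage[capitalise,noabbrev]{cleveref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Fact,sibling=theorem]{fact}
\declaretheorem[name=Definition,style=definition,sibling=theorem]{definition}
\crefname{fact}{Fact}{Facts}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\avgcost}{\overline{cost}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\EX}{\mathbb{E}}
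\newcommand{\avgopt}{\overline{\mathrm{opt}}}
\newcommand{\Rad}{\mathfrak{R}}
\newcommand{\Xspace}{\mathcal{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{\RR^d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Stable coresets: The sample complexity of \mbox{uniform} sampling in every $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniform sample cannot preserve the costs of a $1$-median instance, but it can approximately preserve their order, a guarantee that Carmel and Krauthgamer named a \emph{stable coreset}. We determine how many samples this takes in $\ell_p^d$, for every $p\in[1,\infty]$ and every dimension $d$. Writing $q=\max\{p,2\}$, a uniform sample of size
\[
  \min\{\gamma^{-q},\ \gamma^{-2}d^{1-2/q}\}+\gamma^{-2}\ln(1/\delta)
\]
is a stable $(0,\gamma)$-coreset with probability $1-\delta$, and no algorithm succeeds with fewer samples. Both statements hold up to multiplying $\gamma$ by an absolute constant. For $\ell_1$ and $\ell_2$, this improves the best dimension-free bound from $O(\gamma^{-2}/\delta)$ to $O(\gamma^{-2}\log(1/\delta))$. For $2<p<\infty$, we know of no earlier dimension-free bound. We also show that the worst-case probability that a large sample is a stable $(\epsilon,\eta)$-coreset tends to exactly $e^{-\epsilon/\eta}$, and that discarding a few far sample points removes this barrier. Applications include approximation algorithms for constrained medians, such as fair rank aggregation, and strong coresets of optimal size for $1$-median in $\ell_p$, $p\ge2$.
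\end{abstract}

\section{Introduction}

Center-based clustering represents a dataset by a few points of the underlying metric space. Its most basic case is the $1$-median problem, which asks for one center that minimizes the sum of distances to the data. Depending on the metric, this center may be a geometric median, a consensus string or an aggregate ranking. When the dataset is too large to process directly, one solves the problem on a small summary, called a coreset. The cheapest summary is a uniform sample, which can be drawn without inspecting the data.

Outliers limit what such a sample can guarantee. A \emph{strong coreset} approximates the cost of every center, so it must account for a single remote point that a sample would miss. A \emph{weak coreset} can be obtained by sampling, but it says nothing about centers that are far from optimal, and these may be the only feasible ones when the center is constrained. Carmel and Krauthgamer~\cite{CK25} proposed \emph{stable coresets}, which approximately preserve the comparison between any two centers. They proved that $O(\epsilon^{-2}\log d)$ uniform samples give a stable coreset in $\ell_1^d$, and conjectured that the factor $\log d$ is unnecessary. They recently confirmed this~\cite{CK26}, with a bound of $O(\epsilon^{-2}\delta^{-1})$ for failure probability $\delta$ that holds in $\ell_p^d$ for all $p\in[1,2]$.

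That proof passes through the $1$-mean problem in Hilbert space, where the factor $\delta^{-1}$ is necessary. It is thus natural to ask whether the median needs this factor too. One would also like to know how much approximation quality is lost in going from the sample back to the input, and what happens for $p>2$, where the reduction to Hilbert space is unavailable. We answer these three questions with matching upper and lower bounds.

\subsection{Problem setup and definitions}

An instance is a finite multiset $P$ in a metric space $(\Xspace,\dist)$. The cost of a center $x\in\Xspace$ is
\[
  \cost(x,P):=\sum_{a\in P}\dist(x,a),\qquad \avgcost(x,P):=\cost(x,P)/|P|.
\]
For a weighted set, $\cost$ and $\avgcost$ denote the weighted sum and the weighted average. A \emph{uniform sample} of size $m$ consists of $m$ independent uniformly random elements of $P$. We write $\ell_p^d$ for $(\Rd,\norm{\cdot}_p)$.

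\begin{definition}[Stable coreset~\cite{CK25}]
A (possibly weighted) set $Q$ is a \emph{stable $(\epsilon,\eta)$-coreset} of $P$ if for all $c_1,c_2\in\Xspace$,
\[
  \cost(c_1,Q)\le(1+\epsilon)\cost(c_2,Q)\quad\Longrightarrow\quad\cost(c_1,P)\le(1+\eta)\cost(c_2,P).
\]
\end{definition}

\begin{definition}[Strong coreset]
A weighted subset $Q$ of $P$ is a \emph{strong $\gamma$-coreset} of $P$ if $\cost(x,Q)\in(1\pm\gamma)\cost(x,P)$ for all $x\in\Xspace$.
\end{definition}

A stable $(\epsilon,\eta)$-coreset is also a stable $(0,\eta)$-coreset, so lower bounds are strongest for $\epsilon=0$. Our bounds are expressed through one function. For $p\in[1,\infty]$, $\gamma\in(0,1)$ and $\delta\in(0,\frac15]$, let
\begin{equation}\label{eq:N}
  N_p(\gamma,\delta,d):=\min\{\gamma^{-q},\ \gamma^{-2}d^{1-2/q}\}+\gamma^{-2}\ln\tfrac1\delta,
  \qquad q:=\max\{p,2\}.
\end{equation}
The minimum equals $\gamma^{-2}$ when $p\le2$, and $\gamma^{-2}d$ when $p=\infty$. Throughout, $C$ is a sufficiently large absolute constant, and $O(\cdot)$ hides only absolute constants. In particular, neither depends on $p$.

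\subsection{Our contribution}

Our main theorem concerns the plain uniform sample.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $p\in[1,\infty]$, let $P\subset\Rd$ be finite, and let $\gamma\in(0,1)$, $\delta\in(0,\frac15]$ and $0\le\epsilon\le\eta\le1$. A uniform sample of size $m\ge N_p(\gamma/C,\delta,d)$ from $P$ is a stable $(\epsilon,\eta+\gamma)$-coreset for $1$-median in $\ell_p^d$ with probability at least $e^{-\epsilon/\eta}-\delta$, where $\epsilon/\eta$ is read as $0$ if $\epsilon=0$.
\end{restatable}

\Cref{table:comparison} compares this with earlier bounds. Its last two rows use the parameters $(\delta\epsilon,2\epsilon,\epsilon,\delta/2)$ in place of $(\epsilon,\eta,\gamma,\delta)$. For $p\le2$ and constant $\delta$, the size $O(\epsilon^{-2})$ is due to~\cite{CK26}. What is new in this range is the logarithmic dependence on $1/\delta$ with no dependence on $d$ (the method of~\cite{CK25} gives $O(\epsilon^{-2}\log(d/\delta))$), and the exact success probability.

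\begin{table}[t]
\centering\small
\caption{Uniform samples as stable coresets for $1$-median.}
\label{table:comparison}
\begin{tabular}{lllll}
\toprule
Metric & Guarantee & Probability & Sample size & Reference\\
\midrule
$\ell_1^d$ & $(\epsilon/6,4\epsilon)$ & $4/5$ & $O(\epsilon^{-2}\log d)$ & \cite{CK25}\\
$\ell_2^d$ & $(\epsilon,17\epsilon)$ & $4/5$ & $O(\epsilon^{-2}\log\frac1\epsilon)$ & \cite{CKP26}\\
$\ell_p^d$, $p\le2$ & $(\delta\epsilon,8\epsilon)$ & $1-\delta$ & $O(\epsilon^{-2}\delta^{-1})$ & \cite{CK26}\\
\midrule
$\ell_p^d$, $p\le2$ & $(\delta\epsilon,3\epsilon)$ & $1-\delta$ & $O(\epsilon^{-2}\log\frac1\delta)$ & \Cref{thm:main}\\
$\ell_p^d$, $p>2$ & $(\delta\epsilon,3\epsilon)$ & $1-\delta$ & $O\big(\min\{(C/\epsilon)^{p},\epsilon^{-2}d^{1-2/p}\}+\epsilon^{-2}\log\frac1\delta\big)$ & \Cref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

The term $e^{-\epsilon/\eta}$ does not improve as the sample grows. It reflects the chance of drawing an outlier, which can be remedied as follows. Draw $\lceil8\ln(4/\delta)\rceil$ uniform \emph{pilot} points, and let $z$ be a pilot point that minimizes the radius of a ball around it containing more than half of the pilot points. Then draw an independent uniform sample of size $m$ and delete its $\lceil\gamma m/400\rceil$ points farthest from $z$. We call the result a \emph{trimmed sample}. It preserves every approximation factor up to $1+\gamma$.

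\begin{restatable}{theorem}{trimthm}\label{thm:trim}
Let $p\in[1,\infty]$, let $P\subset\Rd$ be finite, and let $\gamma\in(0,1)$, $\delta\in(0,\frac15]$ and $m\ge N_p(\gamma/C,\delta,d)$. With probability at least $1-\delta$, the trimmed sample is a stable $(\epsilon,\ \epsilon+(1+\epsilon)\gamma)$-coreset for $1$-median in $\ell_p^d$, simultaneously for all $\epsilon\ge0$.
\end{restatable}

Both the sample size and the probability $e^{-\epsilon/\eta}$ are optimal.

\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
The following hold for $1$-median in $\ell_p^d$, for all $p\in[1,\infty]$ and $d\ge1$.
\begin{enumerate}[(a)]
\item Let $\gamma\in(0,1/C)$, $\delta\in(0,\frac15]$ and $m\le N_p(C\gamma,\delta,d)$. For every algorithm that receives $m$ uniform samples and outputs a weighted set, there is an instance on which, with probability greater than $\delta$, the output is not a stable $(0,\gamma)$-coreset.
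\item Let $p\ge2$, $d\ge2m$ and $\gamma<\frac18(2m)^{-1/p}$. There is an instance in which no weighted subset of at most $m$ points is a stable $(0,\gamma)$-coreset.
\item Let $0<\epsilon\le\eta\le1$ and $m\ge3$. There is an instance on which a uniform sample of size $m$ is a stable $(\epsilon,\eta)$-coreset with probability less than $e^{-\epsilon/\eta}$.
\end{enumerate}
\end{restatable}

Thus for fixed $p<\infty$, constant $\delta$ and unrestricted dimension, the sample complexity is of order $\gamma^{-\max\{p,2\}}$. By part~(b), when $p\ge2$ even reading the whole input does not give a subset of smaller order. By part~(c) and \Cref{thm:main}, for $\epsilon<\eta$ the worst-case success probability of a uniform sample converges to $e^{-\epsilon/\eta}$ as $m\to\infty$.

In \Cref{section:applications} we derive consequences for constrained medians in Kendall-tau, Jaccard and other metrics. We also obtain dimension-free strong coresets for $1$-median in $\ell_p$ for every $p<\infty$.

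\subsection{Technical overview}

Like~\cite{CK25}, we first develop a framework for general metric spaces (\Cref{section:framework}) and then analyze the specific metric (\Cref{section:stable}). Our starting point is their notion of relative cost-difference approximation. Although distances can be heavy-tailed, the difference between the distances from a point to two centers is bounded, as Indyk~\cite{Indyk99} already exploited. The approximation error therefore concentrates, and it remains to bound its expectation, which is a Rademacher average of distance functions.

The main difficulty is to bound this average for $p>2$. One would like to replace distances by their $p$-th powers, which split over the coordinates, but the $p$-th root is not Lipschitz near zero. We overcome this by a localization theorem, valid in every metric space. It shows that we may confine the center to a ball and truncate every distance from below, at a constant fraction of the radius. Its proof uses a Vitali-type covering in which the variances of the pieces add up to $O(m)$, so no logarithmic factor is lost.

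For $2<p\le4$, we then use an identity that writes $\norm{x-a}_p^p$ in terms of two pairings between $\ell_p$ and its dual and one inner product in Hilbert space. For $p\ge4$, we multiply the coordinates by random factors that turn the $\ell_p$ norm into the $\ell_\infty$ norm, a technique known from streaming algorithms~\cite{Andoni17}. The rescaled center has few large coordinates, so it has a short description at every precision. We combine these descriptions by chaining~\cite{Dudley67}, using Shannon entropy in the spirit of~\cite{AAV18}. The truncation makes most coordinates irrelevant, and this is what eliminates the dimension.

\subsection{Related work}

Besides~\cite{CK25,CK26}, stable coresets were studied by Carmel, Krauthgamer and Petruschka~\cite{CKP26}, who removed the dependence on $d$ for $\ell_2^d$ and gave a proof of an $\Omega(\epsilon^{-2})$ lower bound. Weak coresets by uniform sampling appear in~\cite{ABS10,CSS21,HJL23,WY24}. Pruning far sample points was used for Euclidean power means by Cohen-Addad, Saulpic and Schwiegelshohn~\cite{CSS21}. Approximation-preserving coresets~\cite{PSS26} are a different notion between weak and strong, in which the solution may be post-processed. For $k>1$ centers, uniform sampling requires assumptions on the input~\cite{HJL23,CK26,HHX26}, and we do not treat this case.

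Dimension-free strong coresets are known in $\ell_p$ for $p\in[1,2]$, even for $k$-median~\cite{HV20,JKLZ24}. We are not aware of such a result for $p>2$. The exponent $\max\{p,2\}$ is familiar from stochastic convex optimization over $\ell_p$ balls~\cite{NY83}. That theory concerns particular algorithms for one optimization problem, whereas a stable coreset must serve all pairs of centers at once. In fact, no argument that only uses the norm up to a constant factor can prove our bound (\Cref{prop:norm}).

\section{Preliminaries}\label{section:preliminaries}

We denote by $\mu$ an optimal center for $P$, which we assume exists (as it does in $\ell_p^d$), and write $\avgopt:=\avgcost(\mu,P)$. We assume $\avgopt>0$, since otherwise all the points coincide and our claims are trivial. By the triangle inequality,
\begin{equation}\label{eq:triangle}
  \forall x\in\Xspace,\qquad \dist(x,\mu)\le\avgcost(x,P)+\avgopt\le2\avgcost(x,P).
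\end{equation}
The closed ball of radius $t$ around $z$ is $B(z,t)$. Throughout, $\sigma\in\{\pm1\}^m$ is uniformly random. For a bounded set $T\subset\RR^m$, let
\[
  \Rad(T):=\EX\sup_{v\in T}\ip{\sigma}{v},\qquad \rad(T):=\sup_{v\in T}\norm{v}_2 .
\]
The quantity $\Rad(T)$ is nonnegative, and it is unchanged by translating or negating $T$. If $0\in T$, then $\EX\sup_{v\in T}|\ip{\sigma}{v}|\le2\Rad(T)$.

\begin{fact}[Contraction~\cite{LT91}; see {\cite[Lemma 26.9]{SB14}}]\label{fact:contraction}
Let $u_i,v_i$, $i\in[m]$, be bounded real functions on a common domain, such that $|u_i(x)-u_i(x')|\le|v_i(x)-v_i(x')|$ for all $i,x,x'$. Then $\EX\sup_x\sum_i\sigma_iu_i(x)\le\EX\sup_x\sum_i\sigma_iv_i(x)$.
\end{fact}

\begin{restatable}{lemma}{unionlemma}\label{lemma:union}
For countably many nonempty sets $T_k\subset\RR^m$ with a bounded union,
\[
  \Rad\Big(\bigcup_kT_k\Big)\le\sup_k\Rad(T_k)+\Big(2\sum_k\rad(T_k)^2\Big)^{1/2}.
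\]
\end{restatable}

\begin{fact}[Schoenberg~\cite{Schoenberg38}]\label{fact:schoenberg}
For $p\in[1,2]$, there is a map $\varphi$ from $\Rd$ to a Hilbert space with $\norm{\varphi(x)-\varphi(y)}^2=\norm{x-y}_p$ for all $x,y$. For $\alpha\in(0,2]$, there is a map $b$ from $\RR$ to a Hilbert space with $\norm{b(s)-b(s')}^2=|s-s'|^\alpha$ for all $s,s'$.
\end{fact}

The next inequality is the recent sharp form of Feige's conjecture.

\begin{theorem}[Fu et al.~\cite{FHWYZZ26}]\label{thm:feige}
Let $X_1,\ldots,X_m$ be independent nonnegative random variables with mean $1$. For every $\lambda\ge1$, $\Pr[\sum_iX_i<m+\lambda]\ge(1-\frac1{m+\lambda})^m$.
\end{theorem}

We use it only to obtain the exact term $e^{-\epsilon/\eta}$ in \Cref{thm:main}. Markov's inequality in its place gives $1-\epsilon/\eta$, which suffices for \Cref{table:comparison}. For symmetrization and the inequalities of Hoeffding, McDiarmid and Efron--Stein, see~\cite{BLM13}.

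\section{A framework for stable coresets}\label{section:framework}

This section applies to every metric space, and its proofs are in \Cref{app:framework}. Following~\cite{CK25}, we call $Q$ a \emph{$\xi$-relative cost-difference approximation ($\xi$-RCDA)} of $P$ if
\begin{equation}\label{eq:rcda}
  \forall x\in\Xspace,\qquad
  \Big|\big[\avgcost(x,P)-\avgcost(\mu,P)\big]-\big[\avgcost(x,Q)-\avgcost(\mu,Q)\big]\Big|\le\xi\cdot\avgcost(x,P).
\end{equation}
We first sharpen \cite[Theorem 3.1]{CK25}, so that the error $\xi$ is decoupled from $\epsilon$.

\begin{restatable}{lemma}{stablelemma}\label{lemma:stable}
Let $Q$ be a $\xi$-RCDA of $P$ with $\xi<1$, and let $\kappa:=\avgcost(\mu,Q)/\avgopt$. For every $\epsilon\ge0$, the set $Q$ is a stable $(\epsilon,\eta)$-coreset for
$1+\eta=\frac{1+\xi}{1-\xi}\big(1+\epsilon\max\{1,\kappa\}\big)$.
\end{restatable}

Next we define two parameters of a metric space. The first controls the RCDA error of a sample, and the second is easier to estimate.

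\begin{definition}
Let $\Lambda_m(\Xspace)$ be the supremum, over $z,a_1,\ldots,a_m\in\Xspace$ and positive $r\ge\frac1m\sum_i\dist(z,a_i)$, of
\[
  \EX\sup_{x\in\Xspace}\frac{\big|\sum_i\sigma_i\big(\dist(x,a_i)-\dist(z,a_i)\big)\big|}{\max\{\dist(x,z),r\}} .
\]
Let $L_m(\Xspace)$ be the supremum, over $z,a_1,\ldots,a_m\in\Xspace$ and $t>0$, of
\[
  \frac1t\,\EX\sup_{x\in B(z,t)}\sum_i\sigma_i\max\{\dist(x,a_i),\rho_i\},
  \qquad\text{where }\rho_i:=\tfrac16\max\{t,\dist(z,a_i)\}.
\]
\end{definition}

Note that $L_m(\Xspace)\le m$, because each summand differs by at most $t$ from its value at $x=z$.

\begin{restatable}{theorem}{samplingthm}\label{thm:sampling}
With probability at least $1-\delta$, a uniform sample of size $m$ from $P\subseteq\Xspace$ is a $\xi$-RCDA of $P$ for $\xi=6\Lambda_m(\Xspace)/m+\sqrt{8\ln(1/\delta)/m}$.
\end{restatable}

\begin{restatable}[Localization]{theorem}{localthm}\label{thm:local}
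Every metric space $\Xspace$ satisfies $\Lambda_m(\Xspace)\le20L_m(\Xspace)+29\sqrt m$.
\end{restatable}

\section{Stable coresets in \texorpdfstring{$\ell_p$}{lp} through uniform sampling}\label{section:stable}

We now prove the main theorem, deferring the lemmas and the proof of \Cref{thm:trim} to \Cref{app:stable}.

\mainthm*

We bound $\Lambda_m(\ell_p^d)$ separately in three ranges of $p$. The first lemma is the Hilbert-space argument of~\cite{CK26}, restated for Rademacher averages. The other two form the core of the paper.

\begin{restatable}{lemma}{smallp}\label{lemma:smallp}
If $1\le p\le2$, then $\Lambda_m(\ell_p^d)\le3\sqrt m$.
\end{restatable}

\begin{restatable}{lemma}{midp}\label{lemma:midp}
If $2<p\le4$, then $L_m(\ell_p^d)=O\big(\sqrt m\,\min\{m,d\}^{1/2-1/p}\big)$.
\end{restatable}

\begin{restatable}{lemma}{largep}\label{lemma:largep}
If $4\le p\le\infty$, then $L_m(\ell_p^d)=O\big(\sqrt m\,\min\{m,d\}^{1/2-1/p}\big)$.
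\end{restatable}

Together with \Cref{thm:local}, these lemmas show that for all $p\in[1,\infty]$,
\[
  \Lambda_m(\ell_p^d)/m=O\big(\min\{m^{-1/q},\ d^{1/2-1/q}m^{-1/2}\}\big).
\]
If $m\ge N_p(\zeta,\delta,d)$, then this minimum is at most $\zeta$, and so is $\sqrt{\ln(1/\delta)/m}$. Hence \Cref{thm:sampling} gives the following.

\begin{corollary}\label{cor:rcda}
There is an absolute constant $C_0$ such that for all $p\in[1,\infty]$, $\xi\in(0,1)$ and $\delta\in(0,\frac15]$, a uniform sample of size $m\ge N_p(\xi/C_0,\delta,d)$ from $P\subset\ell_p^d$ is a $\xi$-RCDA of $P$ with probability at least $1-\delta$.
\end{corollary}

\begin{proof}[Proof of \Cref{thm:main}]
Let $Q$ be the sample and set $\xi:=\gamma/20$. By \Cref{cor:rcda}, $Q$ is a $\xi$-RCDA with probability at least $1-\delta$. Since $\frac{1+\xi}{1-\xi}\le1+3\xi$, the case $\epsilon=0$ follows from \Cref{lemma:stable}.

Suppose $\epsilon>0$, and let $t:=\eta/\epsilon\ge1$. The ratio $\kappa=\avgcost(\mu,Q)/\avgopt$ is the average of $m$ independent nonnegative random variables with mean $1$. \Cref{thm:feige} with $\lambda=(t-1)m+1$ yields
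\[
  \Pr\Big[\kappa<t+\frac1m\Big]\ge\Big(1+\frac1{tm}\Big)^{-m}\ge e^{-\epsilon/\eta}.
\]
With probability at least $e^{-\epsilon/\eta}-\delta$, both events occur. In this case, using $m\ge2/\gamma$ and $\epsilon\le\eta\le1$,
\[
  \frac{1+\xi}{1-\xi}\big(1+\epsilon\max\{1,\kappa\}\big)\le(1+3\xi)\Big(1+\eta+\frac\gamma2\Big)\le1+\eta+\gamma,
\]
and \Cref{lemma:stable} completes the proof.
\end{proof}

\section{Applications}\label{section:applications}

\paragraph{Constrained medians in embedded metrics.}
The stable guarantee survives any restriction of the centers, and a trimmed sample is defined through distances alone. Hence \Cref{thm:main,thm:trim} apply to every metric that embeds isometrically into $\ell_p^d$. For $p\le2$ the dimension of the embedding is irrelevant. This covers the Hamming, Kendall-tau, Spearman-footrule, Jaccard and tree metrics, which all embed into $\ell_1$ (see~\cite{CK25}).

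\begin{corollary}\label{cor:constrained}
Let $\Xspace$ embed isometrically into $\ell_p^d$ for some $p\in[1,2]$ and some $d$, and let $P\subseteq\Xspace$ be finite. A trimmed sample $Q'$ built from $O(\gamma^{-2}\log(1/\delta))$ uniform samples satisfies the following with probability at least $1-\delta$. For every feasible set $\mathcal F\subseteq\Xspace$ and every $\alpha\ge1$, an $\alpha$-approximate median of $Q'$ within $\mathcal F$ is a $(1+\gamma)\alpha$-approximate median of $P$ within $\mathcal F$.
\end{corollary}

This is \Cref{thm:trim} with $\epsilon=\alpha-1$. For example, a constant-factor algorithm for fair rank aggregation can be run on the trimmed sample with almost no loss in its approximation factor. In~\cite[Section 5]{CK25}, such a conclusion requires the diameter of $P$ to be bounded in terms of its average distance.

\paragraph{Strong coresets.}
A trimmed sample underestimates all costs by roughly the same additive amount. One additional point, found in a single pass over the input, makes up the difference. The proof is in \Cref{app:applications}.

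\begin{restatable}{corollary}{strongcor}\label{cor:strong}
In the setting of \Cref{thm:trim}, with probability at least $1-\delta$, the trimmed sample together with a point of $P$ farthest from $z$, suitably weighted, is a strong $\gamma$-coreset for $1$-median in $\ell_p^d$.
\end{restatable}

For $2\le p<\infty$ this gives strong coresets of size $O(1/\gamma)^p$ in every dimension. A strong $\gamma$-coreset with $\gamma\le\frac13$ is a stable $(0,3\gamma)$-coreset, so \Cref{thm:lower}(b) gives a matching lower bound of $\Omega(1/\gamma)^p$ as $\gamma\to0$.

\section{Lower bounds}\label{section:lower}

We prove \Cref{thm:lower} in \Cref{app:lower}. The terms that depend on $p$ come from instances supported on the standard basis. A unit vector of $\ell_p$ can have $D$ coordinates of magnitude $D^{-1/p}$, and its signs then shift the distances to $D$ basis vectors independently, each by about $D^{-1/p}$. The other two bounds use instances with two distinct points.

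One might expect the exponent $\max\{p,2\}$, which is the cotype of $\ell_p$, to follow from general properties of the norm such as type and cotype. The next proposition rules this out, because these properties are unaffected by passing to an equivalent norm.

\begin{restatable}{proposition}{normprop}\label{prop:norm}
For every $m$, there is a finite-dimensional norm with $\norm{v}_2\le\norm{v}\le\sqrt2\norm{v}_2$, and a $1$-median instance in it, for which no weighted subset of at most $m$ points is a stable $(0,\frac13)$-coreset.
\end{restatable}

\appendix

\section{Proofs omitted from Section~\ref{section:preliminaries}}

\unionlemma*
\begin{proof}
Let $Z_k:=\sup_{v\in T_k}\ip{\sigma}{v}$, and let $v^*=v^*(\sigma)$ attain this supremum in the closure of $T_k$. Replacing $\sigma_i$ by an independent copy $\sigma_i'$ decreases $Z_k$ by at most $(\sigma_i-\sigma_i')v_i^*$. The Efron--Stein inequality therefore gives $\Var Z_k\le\EX\sum_i(\sigma_i-\sigma_i')^2(v_i^*)^2\le2\rad(T_k)^2$. Now take expectations in
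\[
  \sup_kZ_k\le\sup_k\EX Z_k+\Big(\sum_k(Z_k-\EX Z_k)^2\Big)^{1/2}
\]
and apply Jensen's inequality.
\end{proof}

\section{Proofs omitted from Section~\ref{section:framework}}\label{app:framework}

\stablelemma*
\begin{proof}
Let $\Delta:=(\kappa-1)\avgopt$. Condition~\eqref{eq:rcda} says that $\avgcost(x,Q)\in(1\pm\xi)\avgcost(x,P)+\Delta$ for all $x$. If $\avgcost(c_1,Q)\le(1+\epsilon)\avgcost(c_2,Q)$, then
\begin{align*}
  (1-\xi)\avgcost(c_1,P)&\le(1+\epsilon)(1+\xi)\avgcost(c_2,P)+\epsilon\Delta\\
  &\le(1+\xi)\big(1+\epsilon\max\{1,\kappa\}\big)\avgcost(c_2,P),
\end{align*}
where the last step uses $\Delta\le(\max\{1,\kappa\}-1)\avgcost(c_2,P)$.
\end{proof}

\samplingthm*
\begin{proof}
Let $Q=\{a_1,\ldots,a_m\}$ be the sample. For $x\in\Xspace$ define
\begin{equation}\label{eq:f}
  f_x(a):=\frac{\dist(x,a)-\dist(\mu,a)}{\avgcost(x,P)} .
\end{equation}
By~\eqref{eq:triangle}, $|f_x|\le2$. The least $\xi$ that satisfies~\eqref{eq:rcda} is $\xi(Q):=\sup_x|\frac1m\sum_if_x(a_i)-\EX_{a\in P}f_x(a)|$.

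Let $\kappa:=\avgcost(\mu,Q)/\avgopt$ and $r:=\max\{1,\kappa\}\cdot\avgopt$, so that $r\ge\frac1m\sum_i\dist(\mu,a_i)$. By~\eqref{eq:triangle}, $\max\{\dist(x,\mu),r\}\le(2+\kappa)\avgcost(x,P)$. Symmetrization, followed by the definition of $\Lambda_m$ with $z=\mu$ for each fixed $Q$, gives
\[
  \EX\xi(Q)\le\frac2m\EX\sup_x\Big|\sum_i\sigma_if_x(a_i)\Big|\le\frac2m\EX[2+\kappa]\,\Lambda_m(\Xspace)=\frac{6\Lambda_m(\Xspace)}m .
\]
Changing one sample point changes $\xi(Q)$ by at most $4/m$. By McDiarmid's inequality, $\Pr[\xi(Q)>\EX\xi(Q)+s]\le e^{-ms^2/8}$ for all $s>0$.
\end{proof}

\localthm*
\begin{proof}
Fix $a_1,\ldots,a_m$ and write $L:=L_m(\Xspace)$.

\paragraph{Step 1: one distance scale, all centers.}
For $t>0$, let $\psi_t(s)$ be the length of $[t,2t]\cap[s,\infty)$. This function is $1$-Lipschitz, equals $t$ for $s\le t$, and vanishes for $s\ge2t$. We claim that
\begin{equation}\label{eq:onescale}
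  \EX\sup_{x\in\Xspace}\sum_i\sigma_i\psi_t(\dist(x,a_i))\le t\,(4L+\sqrt{2m}).
\end{equation}
Let $n(x):=|\{i:\dist(x,a_i)<2t\}|$. Choose points $z_1,z_2,\ldots$ greedily, where $z_k$ maximizes $n(x)$ outside $\bigcup_{l<k}B(z_l,4t)$, and stop when no remaining point has $n(x)>0$. The chosen points are more than $4t$ apart, so $\sum_kn(z_k)\le m$ and the process terminates. Let $T_k$ be the set of vectors $(\psi_t(\dist(x,a_i)))_{i\in[m]}$ for $x\in B(z_k,4t)\setminus\bigcup_{l<k}B(z_l,4t)$. Every center outside the chosen balls gives the zero vector, so we also put $T_0:=\{0\}$. The greedy rule ensures $\rad(T_k)^2\le t^2n(z_k)$ for $k\ge1$.

To bound $\Rad(T_k)$, we use the definition of $L$ for the ball $B(z_k,4t)$. If $\dist(z_k,a_i)>6t$, then the $i$-th coordinate vanishes on $T_k$. Otherwise $\rho_i\le t$, and the $i$-th coordinate equals $\psi_t(\max\{\dist(x,a_i),\rho_i\})$. In both cases it is a $1$-Lipschitz function of $\max\{\dist(x,a_i),\rho_i\}$, so $\Rad(T_k)\le4tL$ by \Cref{fact:contraction}. \Cref{lemma:union} now proves~\eqref{eq:onescale}.

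\paragraph{Step 2: all distance scales, centers in a ball.}
Let $z\in\Xspace$ and $R>0$. Every $s\ge0$ satisfies
\[
  s=\max\{s,R\}-\sum_{t\in\{R/2,R/4,\ldots\}}\psi_t(s).
\]
For $x\in B(z,R)$ we have $\frac16\max\{R,\dist(z,a_i)\}\le\frac16(R+\dist(x,a_i))\le\max\{\dist(x,a_i),R\}$. Thus, with $\rho_i$ defined for the ball $B(z,R)$, the value $\max\{\dist(x,a_i),R\}$ is a $1$-Lipschitz function of $\max\{\dist(x,a_i),\rho_i\}$. By \Cref{fact:contraction}, the first term of the decomposition contributes at most $RL$. Summing~\eqref{eq:onescale} over $t$, and using the symmetry of $\sigma$, we get
\begin{equation}\label{eq:ball}
  \EX\sup_{x\in B(z,R)}\sum_i\sigma_i\dist(x,a_i)\le R\,(5L+\sqrt{2m}).
\end{equation}

\paragraph{Step 3: all centers.}
Let $r\ge\frac1m\sum_i\dist(z,a_i)$ be positive. Define $g_x\in\RR^m$ by
\[
  g_x[i]:=\dist(x,a_i)-\dist(z,a_i)-\dist(x,z).
\]
By the triangle inequality, $|g_x[i]|\le2\min\{\dist(x,z),\dist(z,a_i)\}$. For $k\ge0$, let $R_k:=2^kr$ and $U_k:=\{g_x/R_k:x\in B(z,R_k)\}$. By~\eqref{eq:ball} and $\EX|\sum_i\sigma_i|\le\sqrt m$, we have $\Rad(U_k)\le5L+\sqrt{2m}+\sqrt m$. Moreover,
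\[
  \rad(U_k)^2\le4\sum_i\min\Big\{1,\frac{\dist(z,a_i)}{R_k}\Big\}^2\le4\sum_i\frac{\dist(z,a_i)}{R_k}\le4m\,2^{-k}.
\]
By \Cref{lemma:union}, the set $U:=\bigcup_kU_k$ satisfies $\Rad(U)\le5L+7\sqrt m$, and it contains $g_z=0$. For every $x$ there is $k$ with $\dist(x,z)\le R_k\le2\max\{\dist(x,z),r\}$. Consequently,
\[
  \frac{|\sum_i\sigma_i(\dist(x,a_i)-\dist(z,a_i))|}{\max\{\dist(x,z),r\}}\le\Big|\sum_i\sigma_i\Big|+2\sup_{v\in U}|\ip{\sigma}{v}|,
\]
and the right-hand side has expectation at most $\sqrt m+4\Rad(U)\le20L+29\sqrt m$.
\end{proof}

\section{Proofs omitted from Section~\ref{section:stable}}\label{app:stable}

\subsection{The range \texorpdfstring{$1\le p\le4$}{1<=p<=4}}

\smallp*
\begin{proof}
Take $\varphi$ from \Cref{fact:schoenberg}, translated so that $\varphi(z)=0$. Then
\[
  \dist(x,a)-\dist(z,a)=\dist(x,z)-2\ip{\varphi(x)}{\varphi(a)},\qquad\norm{\varphi(x)}^2=\dist(x,z).
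\]
Since $\max\{\dist(x,z),r\}\ge\sqrt r\,\norm{\varphi(x)}$, the ratio in the definition of $\Lambda_m$ is at most $|\sum_i\sigma_i|+2\norm{\sum_i\sigma_i\varphi(a_i)}/\sqrt r$. Finally, $\EX\norm{\sum_i\sigma_i\varphi(a_i)}^2=\sum_i\dist(z,a_i)\le mr$.
\end{proof}

When bounding $L_m(\ell_p^d)$, we may translate and scale so that $z=0$ and $t=1$. We thus fix $a_1,\ldots,a_m\in\Rd$, write $M_i:=\max\{1,\norm{a_i}_p\}$ and $\rho_i=M_i/6$, and bound
\begin{equation}\label{eq:S}
  S:=\EX\sup_{\norm{x}_p\le1}\sum_i\sigma_i\max\{\norm{x-a_i}_p,\rho_i\}.
\end{equation}

\midp*
\begin{proof}
Let $h(u):=u|u|^{p-2}$, applied to vectors coordinatewise, and let $p':=p/(p-1)$. Note that $\norm{h(x)}_{p'}=\norm{x}_p^{p-1}$. Take $b$ from \Cref{fact:schoenberg} with $\alpha=p-2$ and $b(0)=0$. It is continuous, and
\[
  2\ip{b(s)}{b(s')}=|s|^{p-2}+|s'|^{p-2}-|s-s'|^{p-2}.
\]
Define $\phi(u):=\sqrt{2p(p-1)}\int_0^ub(s)\,ds$. We integrate the last display over $s$ from $0$ to $u$ and over $s'$ from $0$ to $v$. Using $\partial_s\partial_{s'}|s-s'|^p=-p(p-1)|s-s'|^{p-2}$, we obtain
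\[
  \ip{\phi(u)}{\phi(v)}=p\,h(u)v+p\,u\,h(v)+|u-v|^p-|u|^p-|v|^p.
\]
In particular, $\norm{\phi(u)}^2=(2p-2)|u|^p\le6|u|^p$. Let $\Phi(x):=(\phi(x[1]),\ldots,\phi(x[d]))$, an element of a Hilbert space. Summing over the coordinates gives $\norm{\Phi(x)}^2\le6\norm{x}_p^p$ and
\begin{equation}\label{eq:identity}
  \norm{x-a}_p^p=\norm{a}_p^p+\norm{x}_p^p-p\ip{x}{h(a)}-p\ip{h(x)}{a}+\ip{\Phi(x)}{\Phi(a)}.
\end{equation}

Let $\lambda_i:=\rho_i^{1-p}\le216M_i^{1-p}$. All $s,s'\ge0$ satisfy $|\max\{s,\rho_i\}-\max\{s',\rho_i\}|\le\lambda_i|s^p-s'^p|$. By \Cref{fact:contraction}, \eqref{eq:identity} and H\"older's inequality,
\[
  S\le\EX\Big|\sum_i\sigma_i\lambda_i\Big|+p\,\EX\Big\|\sum_i\sigma_i\lambda_ih(a_i)\Big\|_{p'}+p\,\EX\Big\|\sum_i\sigma_i\lambda_ia_i\Big\|_p+\sqrt6\,\EX\Big\|\sum_i\sigma_i\lambda_i\Phi(a_i)\Big\|.
\]
Each of $1$, $\norm{h(a_i)}_{p'}$, $\norm{a_i}_p$ and $\norm{\Phi(a_i)}/\sqrt6$ is at most $M_i^{p-1}$. Hence all the summands have norm $O(1)$. The first and fourth terms are $O(\sqrt m)$ by a second-moment calculation. The third is $O(\sqrt m)$ as well, because Khintchine's and Minkowski's inequalities give $\EX\norm{\sum_i\sigma_iv_i}_p\le3^{1/4}(\sum_i\norm{v_i}_p^2)^{1/2}$ for $2\le p\le4$. For the second term we have $p'\le2$, so
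\[
  \EX\Big\|\sum_i\sigma_iv_i\Big\|_{p'}\le\Big(\sum_j\Big(\sum_iv_i[j]^2\Big)^{p'/2}\Big)^{1/p'}
  \le\min\Big\{\Big(\sum_i\norm{v_i}_{p'}^{p'}\Big)^{1/p'},\ d^{\frac1{p'}-\frac12}\Big(\sum_i\norm{v_i}_{p'}^2\Big)^{1/2}\Big\}.
\]
Since $\frac1{p'}-\frac12=\frac12-\frac1p$, this term is $O(\sqrt m\min\{m,d\}^{1/2-1/p})$.
\end{proof}

\subsection{The range \texorpdfstring{$4\le p\le\infty$}{p>=4}}

We need two lemmas about Shannon entropy, denoted by $H$ and measured in nats. In both, $w$ is a random variable independent of $\sigma$. For $Y\in\RR^n$ and $\theta>0$, let $[Y]_\theta\in\mathbb Z^n$ be obtained by rounding each coordinate of $Y/\theta$ toward zero.

\begin{lemma}\label{lemma:chaining}
Let $Y\in\RR^n$ be a function of $(\sigma,w)$. Let $G_1,\ldots,G_m:\RR^n\to\RR$ be determined by $w$ and $1$-Lipschitz with respect to $\norm{\cdot}_\infty$, with each $G_i(Y)$ integrable. For every $\tau>0$,
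\[
  \EX\sum_i\sigma_iG_i(Y)\le m\tau+\sum_{\theta\in\{\tau,2\tau,4\tau,\ldots\}}\theta\sqrt{2m\,H([Y]_\theta\mid w)}.
\]
\end{lemma}
\begin{proof}
By Jensen's inequality, it suffices to prove this for fixed $w$. Then $Y$ takes finitely many values. Let $A$ be a nonempty event and let $v\in[-\theta,\theta]^m$. For all $\lambda>0$,
\[
  e^{\lambda\EX[\ip{\sigma}{v}\mid A]}\le\frac{\EX e^{\lambda\ip{\sigma}{v}}}{\Pr[A]}\le\frac{e^{\lambda^2\theta^2m/2}}{\Pr[A]},
\]
and optimizing $\lambda$ gives $\EX[\ip{\sigma}{v}\mid A]\le\theta\sqrt{2m\ln(1/\Pr[A])}$. We average this over the level sets of a function $Z$ of $\sigma$. By concavity of the square root, every $v(Z)\in[-\theta,\theta]^m$ satisfies $\EX\ip{\sigma}{v(Z)}\le\theta\sqrt{2mH(Z)}$.

Apply this with $Z=[Y]_\theta$ and $v_i=G_i(\theta[Y]_\theta)-G_i(2\theta[Y]_{2\theta})$. This is legitimate because $[Y]_\theta$ determines $[Y]_{2\theta}$, and $\norm{\theta[Y]_\theta-2\theta[Y]_{2\theta}}_\infty\le\theta$. Summed over $\theta$, the increments telescope to $G_i(\tau[Y]_\tau)-G_i(0)$. To finish, note that $\EX\sum_i\sigma_iG_i(0)=0$ and $|G_i(Y)-G_i(\tau[Y]_\tau)|\le\tau$.
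\end{proof}

\begin{lemma}\label{lemma:entropy}
Let $Z\in\mathbb Z^n$ be a function of $(\sigma,w)$ that vanishes outside a set of coordinates $J$ determined by $w$. Then $H(Z\mid w)\le11\,(\EX|J|)^{1/8}(\EX\norm{Z}_1)^{7/8}$.
\end{lemma}
\begin{proof}
Let $X$ be integer-valued with $\EX|X|=u>0$. Gibbs' inequality for the distribution $k\mapsto\frac1{1+2u}(\frac u{1+u})^{|k|}$ on $\mathbb Z$ gives
\[
  H(X)\le\ln(1+2u)+u\ln(1+1/u)\le\tfrac87(2u)^{7/8}+8u^{7/8}\le11u^{7/8},
\]
where we used $\ln(1+v)\le v^\beta/\beta$ for $\beta\in(0,1]$. By subadditivity, $H(Z\mid w)\le11\EX\sum_{j\in J}\big(\EX[\,|Z[j]|\mid w]\big)^{7/8}$. The lemma follows by H\"older's inequality.
\end{proof}

\largep*
\begin{proof}
For fixed points $a_i$, the quantity $S$ in~\eqref{eq:S} converges as $p\to\infty$ to its value at $p=\infty$. Since our constants do not depend on $p$, we may assume $p<\infty$.

\paragraph{Step 1: from $\ell_p$ to $\ell_\infty$.}
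Let $w_j:=E_j^{-1/p}$ for $j\in[d]$, where the $E_j$ are standard exponential random variables, independent of each other and of $\sigma$. Write $wv$ for the coordinatewise product. We have
\[
  \Pr[w_j\ge s]\le s^{-p},\qquad\EX w_j\le\tfrac43,\qquad\Pr[\norm{wv}_\infty\le s]=e^{-\norm{v}_p^p/s^p}.
\]
In particular, $\norm{wv}_\infty$ has the same distribution as $\norm{v}_p\,w_1$.

The function $\Psi_i(s):=\EX\max\{sw_1,\rho_i\}$ is nondecreasing. For $s'\ge s\ge\rho_i$ it satisfies $\Psi_i(s')-\Psi_i(s)\ge(s'-s)\Pr[w_1\ge1]\ge(s'-s)/2$. Hence $|\max\{s,\rho_i\}-\max\{s',\rho_i\}|\le2|\Psi_i(s)-\Psi_i(s')|$ for all $s,s'\ge0$. Let $x=x(\sigma)$ maximize $\sum_i\sigma_i\Psi_i(\norm{x-a_i}_p)$ over the unit ball, and put
\[
  y:=wx,\qquad b_i:=wa_i,\qquad F_i(v):=\max\{\rho_i,\norm{v-b_i}_\infty\}.
\]
Since $x$ is independent of $w$, \Cref{fact:contraction} gives
\begin{equation}\label{eq:SF}
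  S\le2\EX\sum_i\sigma_i\Psi_i(\norm{x-a_i}_p)=2\EX\sum_i\sigma_iF_i(y).
\end{equation}
For the same reason, $\EX\norm{y}_\infty\le\frac43$ and
\begin{equation}\label{eq:tail}
  \sum_j\Pr[\,|y[j]|\ge s\,]\le s^{-p}\quad\text{for all }s>0,\qquad\text{so}\qquad
  \EX\norm{[y]_\theta}_1\le\sum_{l\ge1}(l\theta)^{-p}\le2\theta^{-p}.
\end{equation}

\paragraph{Step 2: the bound $O(\sqrt m\,d^{1/2-1/p})$.}
Besides~\eqref{eq:tail}, we have $\EX\norm{[y]_\theta}_1\le\EX\norm{y}_1/\theta\le2d^{1-1/p}/\theta$. Writing $u:=\theta d^{1/p}$ and using $p\ge4$, we get $\EX\norm{[y]_\theta}_1\le2d\min\{u^{-1},u^{-4}\}$. \Cref{lemma:entropy} with $J=[d]$ now yields
\[
  \theta\sqrt{2m\,H([y]_\theta\mid w)}=O\big(\sqrt m\,d^{1/2-1/p}\min\{u^{9/16},u^{-3/4}\}\big).
\]
The minimum sums to $O(1)$ over any geometric sequence with ratio $2$. Applying \Cref{lemma:chaining} to~\eqref{eq:SF} and letting $\tau\to0$ proves the bound.

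\paragraph{Step 3: discarding irrelevant coordinates.}
It remains to prove $S=O(m^{1-1/p})$. If $m<12^{4p}$, this follows from $S\le m$. We thus assume $m\ge12^{4p}$ and set $\tau:=12^3m^{-1/p}\le\frac1{12}$. For $s>0$, the set
\[
  J(s):=\{j:\ |b_i[j]|>sM_i\text{ for some }i\}
\]
is determined by $w$, and $\EX|J(s)|\le\sum_{i,j}|a_i[j]|^p/(sM_i)^p\le ms^{-p}$. Let $J_1:=J(\frac1{12})$ and $J_2:=J(\tau)$, so that $J_1\subseteq J_2$.

Obtain $y'$ from $y$ by zeroing every coordinate $j\notin J_1$ with $|y[j]|\le\frac1{12}$. For such $j$, both $|y[j]-b_i[j]|$ and $|b_i[j]|$ are at most $M_i/6=\rho_i$. Hence $F_i(y')=F_i(y)$ for all $i$.

Next we merge the coordinates outside $J_2$ into one. Define $Y\in\RR^{\{0,1,\ldots,d\}}$ by $Y[j]:=y'[j]$ for $j\in J_2$, by $Y[j]:=0$ for $j\in[d]\setminus J_2$, and by $Y[0]:=\max_{j\notin J_2}|y'[j]|$, where an empty maximum is $0$. Let
\[
  G_i(Y):=\max\Big\{\rho_i,\ |Y[0]|,\ \max_{j\in J_2}|Y[j]-b_i[j]|\Big\}.
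\]
Thus $G_i(Y)$ is obtained from $F_i(y')$ by replacing $b_i[j]$ with $0$ for all $j\notin J_2$. For such $j$ we have $|b_i[j]|\le\tau M_i\le M_i/12$. The replacement changes $\max\{\rho_i,|y'[j]-b_i[j]|\}$ by at most $\tau M_i$, and does not change it at all unless $|y'[j]|>M_i/12$. It follows that $|F_i(y)-G_i(Y)|\le12\tau\norm{y}_\infty$. By~\eqref{eq:SF} and \Cref{lemma:chaining},
\begin{equation}\label{eq:chain}
  \frac S2\le17m\tau+\sum_{\theta\in\{\tau,2\tau,4\tau,\ldots\}}\theta\sqrt{2m\,H([Y]_\theta\mid w)}.
\end{equation}

\paragraph{Step 4: bounding the entropy.}
Split $[Y]_\theta$ into its part $Z_1$ on $J_1$ and its part $Z_2$ on $\{0\}\cup(J_2\setminus J_1)$. Entropy and the square root are subadditive, so we may treat the two parts separately in~\eqref{eq:chain}.

By \Cref{lemma:entropy} and~\eqref{eq:tail}, $H(Z_1\mid w)=O((12^pm)^{1/8}\theta^{-7p/8})$. Since $1-7p/16\le-3/4$, the corresponding series is bounded by an absolute constant times its first term. Using $\tau^{-p}=12^{-3p}m$, its sum is
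\[
  O\big(\tau\sqrt m\,(12^pm)^{1/16}\,\tau^{-7p/16}\big)=O\big(\tau m\cdot12^{-20p/16}\big)=O(\tau m).
\]

The part $Z_2$ is supported on a set of expected size at most $1+m\tau^{-p}\le2m^2$. On this set, the nonzero coordinates of $Y$ equal in absolute value distinct coordinates of $y$, each exceeding $\frac1{12}$. By~\eqref{eq:tail},
\[
  \EX\norm{Z_2}_1\le\sum_{l\ge1}\max\{l\theta,\tfrac1{12}\}^{-p}\le12^p\sum_{l\ge1}\min\{1,(l\theta)^{-4}\}\le2\cdot12^p\min\{\theta^{-1},\theta^{-4}\}.
\]
\Cref{lemma:entropy} gives $H(Z_2\mid w)=O(m^{1/4}12^p\min\{\theta^{-7/8},\theta^{-7/2}\})$. The corresponding series is therefore
\[
  O\Big(m^{5/8}12^{p/2}\sum_\theta\min\{\theta^{9/16},\theta^{-3/4}\}\Big)=O(m^{3/4}),
\]
because $12^{p/2}\le m^{1/8}$. Altogether $S=O(\tau m+m^{3/4})=O(m^{1-1/p})$.
\end{proof}

\subsection{Trimmed samples}

\trimthm*
\begin{proof}
Let $\xi:=\gamma/400$, and let $Q$ and $Q'$ be the sample before and after trimming. The number of deleted points is $k=\lceil\xi m\rceil\le2\xi m$. For $s\ge0$, let $u(s)$ and $\hat u(s)$ be the fractions of $P$ and of $Q$, respectively, at distance greater than $s$ from $z$. Consider the following events.
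\begin{enumerate}[(i)]
\item More than half of the pilot points lie in $B(\mu,4\avgopt)$.
\item $Q$ is a $\xi$-RCDA of $P$.
\item $|\hat u(s)-u(s)|\le\xi$ for all $s\ge0$.
\end{enumerate}
Each pilot point lies in $B(\mu,4\avgopt)$ with probability at least $\frac34$, so by Hoeffding's inequality (i) fails with probability at most $\delta/4$. For large enough $C$, \Cref{cor:rcda} shows that (ii) fails with probability at most $\delta/4$. As $Q$ is independent of $z$, the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart90} shows that (iii) fails with probability at most $2e^{-2m\xi^2}\le\delta/2$. We assume that all three events occur.

By (i), some pilot point has a majority of the pilot points within distance $8\avgopt$, and therefore so does $z$. Two majorities intersect, so $\dist(z,\mu)\le12\avgopt$ and
\begin{equation}\label{eq:pilot}
  \avgcost(z,P)\le13\avgopt.
\end{equation}
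The number of points of $Q'$ at distance greater than $s$ from $z$ is $\max\{0,m\hat u(s)-k\}$. By (iii), it lies between $m(u(s)-3\xi)$ and $mu(s)$. Integrating over $s\in[0,R]$ for $R:=\max_{a\in P}\dist(z,a)$, we get
\begin{equation}\label{eq:trimmed}
  \avgcost(z,P)-3\xi R\le\tfrac1m\cost(z,Q')\le\avgcost(z,P).
\end{equation}
In particular, $\avgcost(z,Q')\le\avgcost(z,P)/(1-2\xi)\le(1+4\xi)\avgcost(z,P)$.

The functions $f_x$ in~\eqref{eq:f} take values in $[-2,2]$, so their averages over $Q$ and over $Q'$ differ by at most $4k/m\le8\xi$. By (ii), $Q'$ is a $9\xi$-RCDA. Applying~\eqref{eq:rcda} to $Q'$ at $x=z$,
\[
  \avgcost(\mu,Q')-\avgopt\le\avgcost(z,Q')-\avgcost(z,P)+9\xi\avgcost(z,P)\le13\xi\avgcost(z,P)\le169\xi\,\avgopt.
\]
We can thus apply \Cref{lemma:stable} to $Q'$ with $\kappa\le1+169\xi$. This proves the theorem, because $\frac{1+9\xi}{1-9\xi}(1+169\xi)(1+\epsilon)\le(1+\gamma)(1+\epsilon)$.
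\end{proof}

\section{Proofs omitted from Section~\ref{section:applications}}\label{app:applications}

\strongcor*
\begin{proof}
We continue with the notation and the events of the last proof. Let $a^*\in P$ satisfy $\dist(z,a^*)=R$, and let $\omega:=(\avgcost(z,P)-\frac1m\cost(z,Q'))/R$. By~\eqref{eq:trimmed}, $\omega\in[0,3\xi]$. Give weight $|P|/m$ to each point of $Q'$ and weight $|P|\omega$ to $a^*$. The weighted cost divided by $|P|$ is
\[
  W(x)=\tfrac1m\cost(x,Q')+\omega\dist(x,a^*),\qquad\text{and}\qquad W(z)=\avgcost(z,P).
\]
By the triangle inequality, $W(x)-W(z)$ differs from $\avgcost(x,Q)-\avgcost(z,Q)$ by at most $(k/m+\omega)\dist(x,z)\le5\xi(\avgcost(x,P)+\avgcost(z,P))$. By~\eqref{eq:rcda} at $x$ and at $z$, the latter difference is within $\xi(\avgcost(x,P)+\avgcost(z,P))$ of $\avgcost(x,P)-\avgcost(z,P)$. Using~\eqref{eq:pilot}, we conclude that $|W(x)-\avgcost(x,P)|\le84\xi\avgcost(x,P)\le\gamma\avgcost(x,P)$.
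\end{proof}

\section{Proofs omitted from Section~\ref{section:lower}}\label{app:lower}

We begin with a calculation. Let $p\in[2,\infty]$, let $2\le D\le d$, and put $u:=D^{-1/p}$. For $s\in\{\pm1\}^D$, the unit vector $us\in\ell_p^D$ satisfies
\begin{equation}\label{eq:basis}
  \norm{us-e_j}_p=\begin{cases}A_-&\text{if }s[j]=1,\\A_+&\text{if }s[j]=-1,\end{cases}
  \qquad\text{where}\quad A_\pm\le2\quad\text{and}\quad A_+-A_-\ge\frac u2 .
\end{equation}
Indeed, for finite $p$ we have $A_\pm=g(1\pm u)$ with $g(v):=(1-\frac1D+v^p)^{1/p}$. This function is increasing on $[0,\infty)$, and $g'(v)=(v/g(v))^{p-1}\ge\frac12$ for $v\ge1$. For $p=\infty$ we have $A_-=1$ and $A_+=2$.

\lowerthm*
\begin{proof}[Proof of part (a)]
We use standard testing arguments~\cite[Chapter 2]{Tsybakov09}. For $0<\beta\le\frac12$, the Kullback--Leibler divergence between coins with biases $\frac{1\pm\beta}2$ is $\beta\ln\frac{1+\beta}{1-\beta}\le3\beta^2$. We choose $\beta$ rational, so that the distributions below are uniform on finite multisets.

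\emph{The confidence term.} Suppose $m\le\frac1{100}\gamma^{-2}\ln\frac1\delta$, and let $\beta\in[\gamma,2\gamma]$. For $s\in\{\pm1\}$, let $P_s$ put mass $\frac{1+\beta}2$ on $se_1$ and the rest on $-se_1$. The average costs of these two points are $1-\beta$ and $1+\beta$, whose ratio exceeds $1+\gamma$. Hence a stable $(0,\gamma)$-coreset reveals $s$, by comparing the costs of $\pm e_1$ on it. By the Bretagnolle--Huber inequality, every test errs for some $s$ with probability at least $\frac14e^{-3\beta^2m}\ge\frac14\delta^{0.12}>\delta$, where the last step uses $\delta\le\frac15$.

\emph{The dimension term.} Suppose $p\ge2$, $d\ge2$ and $m\le\min\{(1000\gamma)^{-p},(1000\gamma)^{-2}d^{1-2/p}\}$. The last condition implies
\begin{equation}\label{eq:small}
  1000\gamma\le\min\{m,d\}^{1/2-1/p}/\sqrt m .
\end{equation}
Let $k:=\min\{m,\lfloor d/2\rfloor\}$ and $D:=2k$, and choose $\beta$ between $\frac1{10}\sqrt{k/m}$ and $\frac15\sqrt{k/m}$. Since $k\ge\min\{m,d\}/3$, \eqref{eq:small} gives $u\beta\ge40\gamma$.

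For $s\in\{\pm1\}^k$, write $\tilde s:=(s[1],-s[1],\ldots,s[k],-s[k])$, and let $P_s$ put mass $(1+\beta\tilde s[j])/D$ on $e_j$ for each $j\in[D]$. Let $h(s,t)$ be the fraction of coordinates on which $s,t\in\{\pm1\}^k$ differ. By~\eqref{eq:basis},
\[
  \avgcost(u\tilde t,P_s)-\avgcost(u\tilde s,P_s)=(A_+-A_-)\,\beta\,h(s,t)\ge20\gamma\,h(s,t),\qquad\avgcost(u\tilde s,P_s)\le2.
\]
Given the output $Q$ of the algorithm, let $t$ minimize $\cost(u\tilde t,Q)$. If $Q$ is a stable $(0,\gamma)$-coreset of $P_s$, then $h(s,t)\le\frac1{10}$.

On the other hand, if $s$ and $s'$ differ in one coordinate, then the divergence between $m$ samples from $P_s$ and from $P_{s'}$ is at most $3\beta^2m/k\le\frac3{25}$. By Pinsker's inequality, their total variation distance is less than $\frac14$. For a uniformly random $s$, each coordinate of $t$ is therefore wrong with probability at least $\frac38$, and $\Pr[h(s,t)>\frac1{10}]\ge\frac38-\frac1{10}>\frac15$. Hence for some $s$ the algorithm fails with probability greater than $\frac15\ge\delta$.

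\emph{Conclusion.} Let $C\ge2000$ and $m\le N_p(C\gamma,\delta,d)$. Then $m$ is at most twice the larger of the two summands of $N_p(C\gamma,\delta,d)$ in~\eqref{eq:N}. If the second is larger, which is always so when $p\le2$ or $d=1$, then the first case above applies. Otherwise the second case applies.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $D:=2m$ and $P:=\{e_1,\ldots,e_D\}$, and let $Q$ be a weighted subset of at most $m$ points. Choose $s\in\{\pm1\}^D$ with exactly $m$ positive entries, including all $j$ with $e_j\in Q$. By~\eqref{eq:basis}, the center $c_2:=-us$ has average cost $A_+$ on $Q$ and $\frac12(A_++A_-)$ on $P$.

The function $\lambda\mapsto\avgcost(\lambda us,P)$ is continuous, equals $\frac12(A_++A_-)$ at $\lambda=1$, and tends to infinity. So for some $\lambda\ge1$, the center $c_1:=\lambda us$ has $\avgcost(c_1,P)=A_+$. The points of $Q$ are among the points of $P$ closest to $c_1$, hence $\avgcost(c_1,Q)\le A_+=\avgcost(c_2,Q)$. However,
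\[
  \frac{\avgcost(c_1,P)}{\avgcost(c_2,P)}=1+\frac{A_+-A_-}{A_++A_-}\ge1+\frac u8>1+\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (c)]
We work on a coordinate axis. Choose a rational $\alpha<\frac\epsilon{\eta m}$ with $(1-\alpha)^m<e^{-\epsilon/\eta}$, which exists because $(1-\frac\epsilon{\eta m})^m<e^{-\epsilon/\eta}$. Let $P$ put mass $\alpha$ on $1$ and the rest on $0$, and let $c_1:=\frac\epsilon{m-2}\in(0,1]$ and $c_2:=0$. If the sample $Q$ contains $k\ge1$ copies of $1$, then
\[
  \cost(c_1,Q)=k+(m-2k)c_1\le k+\epsilon\le(1+\epsilon)\cost(c_2,Q).
\]
On the other hand, $\alpha(\eta(m-2)+2\epsilon)\le\alpha\eta m<\epsilon$, which rearranges to $(1-2\alpha)c_1>\eta\alpha$. Thus
\[
  \avgcost(c_1,P)=\alpha+(1-2\alpha)c_1>(1+\eta)\avgcost(c_2,P).
\]
So $Q$ can be a stable $(\epsilon,\eta)$-coreset only if $k=0$, which has probability $(1-\alpha)^m$.
\end{proof}

\normprop*
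\begin{proof}
Take an orthonormal basis consisting of vectors $e_i$ for $i\in[2m]$ and $f_I$ for all $I\subset[2m]$ of size $m$. Define
\[
  \norm{v}:=\max\Big\{\norm{v}_2,\ \max_I\max_{i\in I}|\ip{v}{f_I-e_i}|\Big\},
\]
which lies between $\norm{v}_2$ and $\sqrt2\norm{v}_2$. For $\lambda\ge0$, the distance $\norm{\lambda f_I-e_i}$ equals $1+\lambda$ if $i\in I$, and $\sqrt{1+\lambda^2}$ otherwise. Let $P:=\{e_1,\ldots,e_{2m}\}$. A weighted subset $Q$ of at most $m$ points is contained in $\{e_i:i\in I\}$ for some $I$. The centers $c_1:=\sqrt3f_{[2m]\setminus I}$ and $c_2:=f_I$ both have average cost $2$ on $Q$. On $P$, the ratio of their costs is $(3+\sqrt3)/(2+\sqrt2)>\frac43$.
\end{proof}

\end{document}
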